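# The Hole Green's Function of the $1/r^2$ Quantum Many Body System at Arbitrary Real Coupling and Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermodynamic limit of the ground state hole propagator of the $1/r^2$ gas for every real coupling $\lambda>0$ and every exchange statistics. It is an integral of an explicit form factor against two z-measures, one for each Fermi point. We find all parameters for which only finitely many excitations take part, and obtain closed multiple integrals for them, including bosons and fermions at dense sets of couplings. For all parameters we derive the exponent and amplitude of the threshold singularity of the spectral function.

## 1 Introduction

The $1/r^2$ gas is one of the few interacting systems whose dynamical correlations can be calculated. The known formulas, however, depend on the arithmetic of the coupling and require the statistics to be tuned to it. We first define the problem and recall what is known.

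With $\hbar=1$ and mass $1/2$, the Hamiltonian and its ground state, of energy $E_0$, are [1]

$$
H=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+\sum_{j<l}\frac{2\lambda(\lambda-1)(\pi/L)^2}{\sin^2\pi(x_j-x_l)/L},\qquad
\psi_0=\prod_{j<l}\Big|\sin\frac{\pi(x_j-x_l)}L\Big|^\lambda. \tag{1.1}
$$

Let the particles have exchange phase $\pi\sigma$, so that $\sigma=0$ for bosons and $\sigma=1$ for fermions. Remove a particle at $x$ from the ground state of $N+1$ particles, and gauge away the exchange phases among the others. This leaves

$$
\phi_x=\psi_0\prod_{j=1}^N\Big|2\sin\frac{\pi(x_j-x)}L\Big|^\lambda e^{-i\pi\sigma(\lfloor (x_j-x)/L\rfloor+1/2)}. \tag{1.2}
$$

The hole Green's function is $-iG=\rho\,g$, where

$$
g(x,t)=\lim_{\substack{N\to\infty\\ N/L\to\rho}}g_N(x,t),\qquad g_N(x,t)=\frac{(\phi_x,e^{-i(H-E_0)t}\phi_0)}{(\phi_0,\phi_0)}. \tag{1.3}
$$

Haldane and Zirnbauer [2] calculated $g$ for $\lambda=\sigma=2$. Forrester [3] proved Haldane's conjectured formula for all integers $\lambda=\sigma$; see also [4]. Ha [5] treated rational $\lambda=\sigma=p/q$ and obtained an integral of dimension $p+q-1$. The particle propagator, which we do not consider, was found for this statistics in [6,7]. At $\lambda=1$ there are Fredholm determinant formulas for general $\sigma$ [8].

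For other parameters much less is known. Astrakharchik et al. [9] point out that the rational formulas give no apparent access to irrational $\lambda$, and use replicas to find the large distance behaviour at $t=0$. The fermionic spectral edge was studied in [10] by continuation from odd integer $\lambda$. The recent rigorous results for all couplings [11] concern equal times.

Here we evaluate (1.3) for all $\lambda>0$ and all real $\sigma$. The excitations at one Fermi point are described by a point of the Thoma cone $\Omega$. This is the set of

$$
\omega=(\alpha_1\ge\alpha_2\ge\dots\ge0;\ \beta_1\ge\beta_2\ge\dots\ge0;\ |\omega|)\quad\text{with}\quad\gamma:=|\omega|-\lambda\sum\alpha_i-\sum\beta_j\ge0 .
$$

Convergence is coordinatewise, so the sets $\{|\omega|\le R\}$ are compact. We call the nonzero $\alpha_i$ particles and the nonzero $\beta_j$ holes, and associate with $\omega$ the measure

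$$
\tau_\omega(du)=\gamma\,\delta_0(du)+\Big(\lambda\sum_i\mathbf 1_{[0,\alpha_i]}(u)+\sum_j\mathbf 1_{[-\beta_j,0]}(u)\Big)du. \tag{1.4}
$$

For a box $\square=(i,j)$ of a partition $\mu$ put $c_\square=j-1-\lambda(i-1)$. Let

$$
[x]_\mu=\prod_{\square}(x+c_\square),\quad \Pi_\mu=\prod_\square\big(\mu_i-j+\lambda(\mu'_j-i)+1\big),\quad \Pi'_\mu=\prod_\square\big(\mu_i-j+\lambda(\mu'_j-i)+\lambda\big).
$$

Let $P_\mu$ be the monic Jack function of parameter $1/\lambda$, evaluated on $\Omega$ through the power sums $p_n(\omega)=n\int(\lambda u)^{n-1}d\tau_\omega$. Put $h(a)=a^2/\lambda$. For real $a\ne0$ there is a unique probability measure $\hat\nu_a$ on $\{|\omega|=1\}$ with

$$
\int P_\mu\,d\hat\nu_a=\frac{[-a]_\mu^2}{(h(a))_{|\mu|}\,\Pi'_\mu}\qquad\text{for all }\mu. \tag{1.5}
$$

It is the boundary z-measure with $z=z'=-a$ [12,13,14]. Let $\nu_a$ be the image of $\Gamma(h(a))^{-1}s^{h(a)-1}ds\,\hat\nu_a(d\omega)$, $s>0$, under $(s,\omega)\mapsto s\omega$. Let $\nu_0$ be the unit mass at $\omega=0$.

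For $m\in\mathbb Z$ set

$$
a_m=\frac{\lambda+\sigma}2-m,\qquad b_m=\frac{\lambda-\sigma}2+m,\qquad \Gamma_j=\Gamma(1+j\lambda),
$$

$$
C_m=\frac{\Gamma_1}{\lambda^\lambda}\lim_{N\to\infty}N^{-2a_mb_m/\lambda}\prod_{j=0}^{N-1}\left(\frac{\Gamma_j\,\Gamma_{j+1}}{\Gamma(1+a_m+j\lambda)\,\Gamma(1+b_m+j\lambda)}\right)^2. \tag{1.6}
$$

The bracket is $1+a_mb_m/(j\lambda)+O(j^{-2})$, so the limit exists locally uniformly in $(\lambda,\sigma)$. Finally, for $\omega^\pm\in\Omega$ write $\tau^\pm=\tau_{\omega^\pm}$ and define

$$
k=m+|\omega^+|-|\omega^-|,\qquad \varepsilon=\int(1+2u)\,d(\tau^++\tau^-), \tag{1.7}
$$

$$
W_m=\exp\frac1\lambda\left[(\lambda-1-2b_m)\!\int\!\frac{d\tau^+}{1+u}+(\lambda-1-2a_m)\!\int\!\frac{d\tau^-}{1+u}-2\!\iint\!\frac{\tau^+(du)\,\tau^-(du')}{(1+u+u')^2}\right]. \tag{1.8}
$$

**Theorem 1.** *For every $\lambda>0$ and $\sigma\in\mathbb R$ the limit (1.3) exists, locally uniformly in $x\in\mathbb R$, $\operatorname{Im}t\le0$. For any $\eta\in(0,1)$,*

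$$
g(x,t)=\sum_{m\in\mathbb Z}C_m\iint\limits_{\beta_1^+<\eta,\ \beta_1^-<1-\eta}W_m\;e^{2\pi i\rho(k-\sigma/2)x-i\lambda(2\pi\rho)^2\varepsilon t}\;\nu_{a_m}(d\omega^+)\,\nu_{b_m}(d\omega^-). \tag{1.9}
$$

*The weights in (1.9) form a probability measure $\mathcal M$ on $\mathbb Z\times\Omega^2$. The function $g$ is jointly continuous in $(\lambda,\sigma,x,t)$.*

The free parameter $\eta$ decides to which Fermi point a deep hole is assigned. On a dense set of parameters the integral is finite dimensional.

**Theorem 2.** *Let $\lambda=p/q$ in lowest terms, let $r,\bar r\ge0$ be integers with $r+\bar r=q-1$, and let $\sigma\equiv-(2r+1)\lambda\pmod 2$. Then*

$$
g(x,t)=\frac{K}{2\,p!\,r!\,\bar r!}\int_{(1,\infty)^r\times(-\infty,-1)^{\bar r}}\!\!dw\int_{(-1,1)^p}\!\!dv\ \mathcal F(w,v)\,e^{iQx-iEt}, \tag{1.10}
$$

*where*

$$
Q=\pi\rho\Big(\lambda\sum w_i-\sum v_j\Big),\qquad E=\lambda(\pi\rho)^2\Big(\lambda\sum(w_i^2-1)+\sum(1-v_j^2)\Big),
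$$

$$
\mathcal F=\prod_i(w_i^2-1)^{\lambda-1}\prod_j(1-v_j^2)^{1/\lambda-1}\;\frac{\prod_{i<i'}|w_i-w_{i'}|^{2\lambda}\prod_{j<j'}|v_j-v_{j'}|^{2/\lambda}}{\prod_{i,j}(w_i-v_j)^2},
$$

$$
K=\frac{\lambda^{1-pq}\,\Gamma(\lambda)^q\,\Gamma(1/\lambda)^p}{\prod_{i=1}^{q-1}\Gamma(-i\lambda)^2\prod_{j=1}^p\Gamma(j/\lambda)^2}.
$$

*For all other $(\lambda,\sigma)$, the configurations consisting of finitely many particles and holes (with $\gamma^\pm=0$) have total weight zero.*

For $q=1$, (1.10) is the result of [3], constant included. For $\bar r=0$ it is Ha's integral. The function $\mathcal F$ is the known universal form factor [5,6]; the new feature is that the statistics selects how many particles move each way. The choice $r=\bar r=(q-1)/2$ gives **bosons whenever $p$ is even, and fermions whenever $p$ and $q$ are both odd**. By continuity, $g$ at any $(\lambda,\sigma)$ is the limit of (1.10) along any approximating sequence.

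Theorem 1 is proved in Section 2. In Section 3 we deduce Theorem 2, the threshold singularities and the large imaginary time behaviour. Two technical steps are given in the appendices.

## 2 Derivation of the General Formula

### 2.1 Expansion of the hole state

Put $\theta_j=2\pi x_j/L$ and $z_j=e^{i\theta_j}$, and let $\langle\cdot\rangle$ be the average with weight proportional to $\psi_0^2$. A signature is an integer sequence $\kappa_1\ge\dots\ge\kappa_N$, and $|\kappa|=\sum\kappa_j$. The Jack polynomials extend to signatures by $P_{\kappa+1}=P_\kappa\prod z_j$.

The functions $\psi_0P_\kappa\prod e^{-i\sigma\theta_j/2}$ form an orthogonal eigenbasis of $H$ for the twisted boundary condition obeyed by (1.2) [1,16]. As usual, this fixes the self-adjoint extension. Their momenta and energies above $E_0$ are

$$
Q_\kappa=\frac{2\pi}L\sum_j\Big(\kappa_j-\frac\sigma2\Big),\qquad E_\kappa=\Big(\frac{2\pi}L\Big)^2\Big[\sum_j\Big(\kappa_j-\frac\sigma2\Big)^2+\lambda\sum_{i<j}(\kappa_i-\kappa_j)\Big]. \tag{2.1}
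$$

Let $f_{a,b}=\prod_j(1-z_j)^a(1-1/z_j)^b$ with principal branches, and let $f=f_{a_0,b_0}$. Then $\phi_0=\psi_0f\prod e^{-i\sigma\theta_j/2}$, and $\phi_x$ is its translate. Hence

$$
g_N(x,t)=\sum_\kappa M_N(\kappa)e^{iQ_\kappa x-iE_\kappa t},\qquad M_N(\kappa)=\frac{|\langle f\bar P_\kappa\rangle|^2}{\langle|f|^2\rangle\langle|P_\kappa|^2\rangle},\qquad\sum_\kappa M_N(\kappa)=1. \tag{2.2}
$$

We quote three standard formulas [15, VI.10; 16, Ch. 12]. The first is Kadell's integral in its circular form. For $a+b\ge0$,

$$
\langle f_{a,b}\bar P_\kappa\rangle=(-1)^{|\kappa|}P_\kappa(1^N)\prod_{i=1}^N\frac{\Gamma_{i-1}\,\Gamma(1+a+b+(i-1)\lambda)}{\Gamma(1+a+(i-1)\lambda-\kappa_i)\,\Gamma(1+b+(N-i)\lambda+\kappa_i)}. \tag{2.3}
$$

It extends from partitions to signatures because $(a,b,\kappa)\mapsto(a+1,b-1,\kappa+1)$ multiplies both sides by $(-1)^N$. The other two follow from the evaluation and norm formulas:

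$$
d(\kappa):=\frac{P_\kappa(1^N)^2}{\langle|P_\kappa|^2\rangle}=\prod_{i<j}\frac{V(\kappa_i-\kappa_j+\lambda(j-i))}{V(\lambda(j-i))},\qquad V(y)=\frac{y\,\Gamma(y+\lambda)}{\Gamma(y+1-\lambda)}, \tag{2.4}
$$

and, for a partition $\mu$,

$$
d(\mu)=\frac{[N\lambda]_\mu\,[N\lambda+1-\lambda]_\mu}{\Pi_\mu\Pi'_\mu}. \tag{2.5}
$$

*Remark.* The $M_N$ are zw-measures with Jack parameter [17]. At $\lambda=1$ their limit is a known determinantal process [17], and the general boundary theory for signatures is in [18]. We use neither. In the low energy regime, the splitting of form factors between two Fermi points is familiar from [19]. We need such a splitting at all energies, with the interaction between the two sides retained.

### 2.2 A factorization of the weights

Fix $\eta\in(0,1)$ and let $m=\kappa_{\lceil\eta N\rceil}$. Every signature can be written uniquely as

$$
\kappa=m+(\mu_1^+,\mu_2^+,\dots,0,\dots,-\mu_2^-,-\mu_1^-),\qquad \ell(\mu^+)<\eta N,\quad\ell(\mu^-)\le(1-\eta)N, \tag{2.6}
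$$

where $\mu^\pm$ are partitions. Define

$$
Z_a(\mu)=\frac{[-a]_\mu^2}{\Pi_\mu\Pi_\mu'},\qquad U_b(\mu)=\frac{[N\lambda]_\mu[N\lambda+1-\lambda]_\mu}{[N\lambda+1-\lambda+b]_\mu^2},
$$

$$
J(y)=\frac{V(y+1)}{V(y)}=\Big(1+\frac\lambda y\Big)\Big(1+\frac\lambda{y+1-\lambda}\Big).
$$

**Lemma 1.** *For fixed $m$ and all large $N$,*

$$
M_N(\kappa)=C_{m,N}\,Z_{a_m}(\mu^+)\,Z_{b_m}(\mu^-)\,W_{m,N}, \tag{2.7}
$$

*where $N^{h(a_m)+h(b_m)}C_{m,N}\to C_m$ and*

$$
W_{m,N}=U_{b_m}(\mu^+)\,U_{a_m}(\mu^-)\prod_{\square\in\mu^+}\prod_{\square'\in\mu^-}\frac{J(\lambda(N-1)+c_\square+c_{\square'}+1)}{J(\lambda(N-1)+c_\square+c_{\square'})}. \tag{2.8}
$$

*Proof.* Shifting $\kappa$ by $-m$ replaces $(a_0,b_0)$ by $(a,b)=(a_m,b_m)$. From (2.3), $\langle|f|^2\rangle=\langle f_{\lambda,\lambda}\rangle=\Gamma_{N+1}/(\Gamma_1\Gamma_N)$. The weight of $\mu^+=\mu^-=\emptyset$ is therefore

$$
C_{m,N}=\frac{\Gamma_1\Gamma_N}{\Gamma_{N+1}}\prod_{j=0}^{N-1}\left(\frac{\Gamma_j\Gamma_{j+1}}{\Gamma(1+a+j\lambda)\Gamma(1+b+j\lambda)}\right)^2 .
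$$

Its asymptotics follow from $\Gamma_N/\Gamma_{N+1}\sim(\lambda N)^{-\lambda}$ and $h(a)+h(b)=\lambda-2ab/\lambda$.

The rows of $\mu^+$ multiply the product in (2.3) by $\pm[-a]_{\mu^+}/[N\lambda+1-\lambda+b]_{\mu^+}$. By (2.6) the denominator is nonzero for large $N$. The rows of $\mu^-$ give the same factor with $a$ and $b$ exchanged.

In the ratio $d(\kappa)/(d(\mu^+)d(\mu^-))$, all factors of (2.4) cancel except those that pair a row $i$ of $\mu^+$ with a row $j$ of $\mu^-$. With $y=\lambda(N+1-i-j)$, such a pair contributes

$$
\frac{V(y+\mu_i^++\mu_j^-)\,V(y)}{V(y+\mu_i^+)\,V(y+\mu_j^-)}=\prod_{l=0}^{\mu_i^+-1}\prod_{l'=0}^{\mu_j^--1}\frac{J(y+l+l'+1)}{J(y+l+l')}.
$$

Inserting (2.5) for $d(\mu^\pm)$ gives (2.7). $\square$

### 2.3 Sums over partitions as integrals

Let $\omega_N(\mu)\in\Omega$ have coordinates

$$
\alpha_i=\frac{(\mu_i-i+\frac12)_+}{\lambda N},\qquad\beta_j=\frac{(\mu'_j-j+\frac12)_+}N,\qquad|\omega|=\frac{|\mu|}N .
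$$

We use two published facts, valid for real $a\ne0$ [12,13]; see [14, Propositions 1.1, 1.5 and Theorems 1.6, 1.8].

* The sum of $Z_a(\mu)$ over $|\mu|=n$ is $(h(a))_n/n!$.
* If $\mu$ is drawn from the partitions of $n$ with probability proportional to $Z_a(\mu)$, then $\omega_n(\mu)$ converges in law to $\hat\nu_a$.

The second holds for any nonnegative coherent system of weights. Nonnegativity is automatic here, since the numerator of $Z_a$ is a square.

**Lemma 2.** *(i) The measures $\nu_a^N=N^{-h(a)}\sum_\mu Z_a(\mu)\,\delta_{\omega_N(\mu)}$ converge vaguely to $\nu_a$.*

*(ii) If $\mu$ varies with $N$ and $\omega_N(\mu)\to\omega$, then $N^{-1}\sum_{\square\in\mu}\delta_{c_\square/(\lambda N)}\to\tau_\omega$ weakly. The supports lie in $[-\beta_1-o(1),\alpha_1+o(1)]$.*

*Proof.* (i) If $a=0$, only the empty partition contributes. Otherwise put $h=h(a)$. The measures $N^{-h}\sum_n\frac{(h)_n}{n!}\delta_{n/N}$ converge vaguely on $[0,\infty)$ to $s^{h-1}ds/\Gamma(h)$. Also $\omega_N(\mu)=(n/N)\,\omega_n(\mu)$ when $|\mu|=n$. Now apply the two facts.

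(ii) Fix $l$. The first $l$ rows and first $l$ columns share at most $l^2$ boxes. They give Riemann sums for the first $l$ terms of the two series in (1.4). Any other box has $i,j>l$ and $ij\le|\mu|$, so $|c_\square|/N=O(1/l)$. The total masses converge to $|\omega|$. Let $N\to\infty$ and then $l\to\infty$. The claim about supports follows from $-\lambda\mu_1'\le c_\square\le\mu_1$. $\square$

The same splitting shows that $\tau_\omega$ depends continuously on $\omega$.

We will pass to limits by the following standard principle, a consequence of Skorokhod's representation and bounded convergence.

**(P)** *Let $\nu^N\to\nu$ vaguely. Let the functions $F_N$ on $\operatorname{supp}\nu^N$ be uniformly bounded and vanish outside a fixed compact set. Suppose that for $\nu$-almost every $\omega$, $F_N(\omega_N)\to F(\omega)$ whenever $\omega_N\to\omega$. Then $\int F_N\,d\nu^N\to\int F\,d\nu$.*

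### 2.4 The thermodynamic limit

Let $\mathcal M_N$ be the law of $(m,\omega_N(\mu^+),\omega_N(\mu^-))$ under $M_N$. Fix $m$ and restrict to $|\mu^\pm|\le RN$.

By (2.6), every box satisfies $N\lambda+c_\square\ge N\lambda\min(\eta,1-\eta)$. Hence

$$
\log U_b(\mu^\pm)=(\lambda-1-2b)\sum_{\square\in\mu^\pm}\frac1{N\lambda+c_\square}+O(1/N), \tag{2.9}
$$

which is bounded. All arguments of $J$ in (2.8) exceed $\lambda$, and $J$ is positive and decreasing there. The double product is thus at most 1, and $W_{m,N}$ is uniformly bounded.

Suppose that $\omega_N(\mu^\pm)\to\omega^\pm$ with $\beta_1^+<\eta$ and $\beta_1^-<1-\eta$. Then all arguments of $J$ are of order $N$, there are $O(N^2)$ of them, and

$$
\log\frac{J(y+1)}{J(y)}=-\frac{2\lambda}{y^2}+O(y^{-3}). \tag{2.10}
$$

Equations (2.9), (2.10) and Lemma 2(ii) give $W_{m,N}\to W_m$.

If instead $\beta_1^+>\eta$ or $\beta_1^->1-\eta$, the constraint in (2.6) eventually fails. The cases of equality have measure zero, since each ray of $\Omega$ meets a positive level set of $\beta_1$ at most once. Lemma 1, Lemma 2(i) and (P) now show that $\mathcal M_N\to\mathcal M$ vaguely.

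In Appendix A we prove that the $\mathcal M_N$ are tight. So $\mathcal M$ is a probability measure and the convergence is weak.

For the energy we use the identity

$$
\sum_i\big(\mu_i^2+\lambda(N+1-2i)\mu_i\big)=\sum_{\square\in\mu}\big(\lambda N+2c_\square+1-\lambda\big).
$$

With (2.1) and Lemma 2(ii), it shows that along convergent sequences

$$
Q_\kappa\to2\pi\rho(k-\sigma/2),\qquad E_\kappa\to\lambda(2\pi\rho)^2\varepsilon .
$$

Thus $(Q_\kappa,E_\kappa)$ converges in law on $\mathbb R\times[0,\infty)$. This gives (1.9), locally uniformly.

It remains to prove continuity in the parameters. In the coordinates $(\lambda\alpha,\beta,|\omega|)$ the cone does not depend on $\lambda$, and $P_\mu(\omega)$ is jointly continuous in $(\lambda,\omega)$. For $a\neq0$, the moments (1.5) are continuous in $(\lambda,a)$ and determine a measure on a compact set, so $\hat\nu_a$ is weakly continuous. As $a\to0$,

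$$
\nu_a\{|\omega|\le R\}=R^{h(a)}/\Gamma(1+h(a))\to1\quad\text{for every }R>0 .
$$

Hence $\nu_a$ is vaguely continuous at every $(\lambda,a)$. The constant $C_m$ is continuous. On the domain of integration, $W_m$ is continuous, and it is bounded when $|\omega^\pm|$ are bounded. By (P), $\mathcal M$ is vaguely continuous in $(\lambda,\sigma)$. Its mass is always 1, so it is weakly continuous. This proves Theorem 1. $\square$

## 3 Evaluations of the General Formula

### 3.1 Separating off one excitation

The next lemma, proved in Appendix B, lets us compute with $\nu_a$.

**Lemma 3.** *On $\{\alpha_1>0\}$, write $\omega$ as its largest particle $\alpha$ together with a remainder $\tilde\omega$, so that $|\omega|=\lambda\alpha+|\tilde\omega|$. Then*

$$
\nu_a(d\omega)=\frac{\Gamma(\lambda)\lambda^{-2a-\lambda}}{\Gamma(-a)^2}\,\alpha^{-2a-\lambda-1}\exp\Big(-2\int\frac{d\tau_{\tilde\omega}}{\alpha-u}\Big)\mathbf 1_{\alpha>\tilde\alpha_1}\,d\alpha\;\nu_{a+\lambda}(d\tilde\omega). \tag{3.1}
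$$

*On $\{\beta_1>0\}$, separating off the largest hole $\beta$, so that $|\omega|=\beta+|\tilde\omega|$, gives*

$$
\nu_a(d\omega)=\frac{\Gamma(1/\lambda)}{\Gamma(a/\lambda)^2}\,\beta^{(2a-1)/\lambda-1}\exp\Big(-\frac2\lambda\int\frac{d\tau_{\tilde\omega}}{\beta+u}\Big)\mathbf 1_{\beta>\tilde\beta_1}\,d\beta\;\nu_{a-1}(d\tilde\omega). \tag{3.2}
$$

### 3.2 The finite dimensional cases

We now prove Theorem 2. Let $\Omega_{r,n}$ be the set of $\omega$ with exactly $r$ particles, exactly $n$ holes and $\gamma=0$. The measure $\nu_a$ charges the point $0$ only if $a=0$. Iterating Lemma 3 therefore shows that

$$
\nu_a(\Omega_{r,n})=0\quad\text{unless}\quad a=n-r\lambda. \tag{3.3}
$$

Suppose that finite configurations have positive weight. Then $a_m+r\lambda$ and $b_m+\bar r\lambda$ are integers for some $m$ and some integers $r,\bar r\ge0$. Their sum is $(r+\bar r+1)\lambda$, so $\lambda=p/q$ is rational. Reducing $r$ modulo $q$ gives the stated condition on $\sigma$. This proves the last assertion of the theorem.

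Now assume that condition. The sectors can be labelled by an integer $n$, with

$$
a_m=n-r\lambda,\qquad b_m=p-n-\bar r\lambda .
$$

The product (1.6) contains the factors $1/\Gamma(1+n)$ and $1/\Gamma(1+p-n)$, so only $0\le n\le p$ contribute.

The weight $Z_{n-r\lambda}(\mu)$ vanishes if $\mu$ contains the box $(r+1,n+1)$. By Lemma 2(i), $\nu_{n-r\lambda}$ is carried by the sets $\Omega_{r',n'}$ with $r'\le r$ and $n'\le n$. Since $r<q$, (3.3) leaves only $\Omega_{r,n}$. Applying (3.1) $r$ times and then (3.2) $n$ times gives the density

$$
K_{r,n}\prod_i\alpha_i^{\lambda-1}\prod_j\beta_j^{1/\lambda-1}\,\frac{\prod_{i<i'}(\alpha_i-\alpha_{i'})^{2\lambda}\prod_{j<j'}(\beta_j-\beta_{j'})^{2/\lambda}}{\prod_{i,j}(\alpha_i+\beta_j)^2}, \tag{3.4}
$$

$$
K_{r,n}=\lambda^{r^2\lambda-2nr}\prod_{i=1}^r\frac{\Gamma(\lambda)}{\Gamma(i\lambda-n)^2}\prod_{j=1}^n\frac{\Gamma(1/\lambda)}{\Gamma(j/\lambda)^2}.
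$$

The same holds for $\nu_{b_m}$, with $(\bar r,p-n)$ in place of $(r,n)$.

Give each particle the charge $e=\lambda$ and position $u=\alpha_i$. Give each hole the charge $e=-1$ and position $u=-\beta_j$. Then $\int\varphi'\,d\tau=\sum e\,(\varphi(u)-\varphi(0))$, and the total charges of $\omega^+$ and $\omega^-$ are $-a_m$ and $-b_m$. The double integral in (1.8) contributes the factor

$$
\prod_{u\in\omega^+,\,u'\in\omega^-}\left(\frac{1+u+u'}{(1+u)(1+u')}\right)^{2ee'/\lambda}.
$$

Its denominators cancel the $a_m$ and $b_m$ in the single integrals, leaving

$$
W_m=\prod_{u\in\omega^+\cup\omega^-}(1+u)^{e(1-1/\lambda)}\prod_{u\in\omega^+,\,u'\in\omega^-}(1+u+u')^{2ee'/\lambda}. \tag{3.5}
$$

Assign the velocity $\pm(1+2u)$ to an excitation in $\omega^\pm$, calling it $w$ for a particle and $v$ for a hole. The exponent in (1.9) becomes $iQx-iEt$. The two densities (3.4) and the factor (3.5) combine to

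$$
\tfrac12K_{r,n}K_{\bar r,p-n}\,\mathcal F\,dw\,dv .
$$

The power of 2 is $-1$ because $\mathcal F\,dw\,dv$ has total degree 1, counting $w^2-1$ and $1-v^2$ as quadratic. Sector $n$ covers the ordered configurations in which exactly $n$ holes have $v>1-2\eta$.

We need the constant only for $n=p$. There $a_m=(\bar r+1)\lambda$ and $b_m=-\bar r\lambda$, and the product in (1.6) telescopes:

$$
\prod_{j=0}^{N-1}\frac{\Gamma_j\Gamma_{j+1}}{\Gamma_{j+\bar r+1}\Gamma_{j-\bar r}}=\prod_{i=1}^{\bar r}\frac{\Gamma_i\,\Gamma_{N-i}}{\Gamma_{-i}\,\Gamma_{N+i}},\qquad\text{so}\qquad C_m=\Gamma_1\lambda^{-\lambda-2\lambda\bar r(\bar r+1)}\prod_{i=1}^{\bar r}\frac{\Gamma(i\lambda)^2}{\Gamma(-i\lambda)^2}.
$$

Using $i\lambda-p=-(q-i)\lambda$ and $\bar r+1=q-r$, we obtain $C_mK_{r,p}K_{\bar r,0}=K>0$.

This sector has mass at most 1 for every $\eta$. Letting $\eta\to1$, monotone convergence shows that $\mathcal F$ is integrable over the whole domain of (1.10). The other $p$ sectors then tend to zero, and (1.10) follows on dropping the ordering. $\square$

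*Remark.* The normalization can be checked directly for $\lambda=1/2$ and $r=1$, where $K=1/2$. Here

$$
I(v):=\int_1^\infty\frac{dw}{\sqrt{w^2-1}\,(w-v)}=\frac{\pi/2+\arcsin v}{\sqrt{1-v^2}},
$$

and (1.10) gives $g(0,0)=\frac14\int_{-1}^1(1-v^2)I'(v)\,dv=\frac12\int_{-1}^1vI(v)\,dv=1$.

### 3.3 The threshold of the spectral function

The hole spectral function is the law $\mathcal S$ of $(k,\varepsilon)$ under $\mathcal M$. It is determined by $g$, and so does not depend on $\eta$. Write $k=m+y$ with $m\in\mathbb Z$ and $0\le y<1$, and put $\delta=\varepsilon-y(1-y)$.

**Theorem 3.** *For all $\lambda>0$ and real $\sigma$, $\mathcal S$ is carried by $\delta\ge0$. Fix $m$ and a compact interval $I\subset(0,1)$, and suppose that*

$$
\vartheta:=(a_{m+1}^2+b_m^2)/\lambda>0,
$$

*which can fail only for free fermions. For $y\in I$ and small $\delta$, $\mathcal S$ has density $\delta^{\vartheta-1}\Phi(y,\delta)$. The function $\Phi$ is real analytic, including at $\delta=0$, and*

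$$
\Phi(y,0)=\frac{C_m\,\Gamma(1/\lambda)}{2^\vartheta\,\Gamma(\vartheta)\,\Gamma(a_m/\lambda)^2}\;y^{(1+2a_{m+1}-a_{m+1}^2)/\lambda-1}\,(1-y)^{(1+2b_m-b_m^2)/\lambda-1}. \tag{3.6}
$$

*Proof.* We first find the configurations near the threshold. Summing over both Fermi points,

$$
\varepsilon=\sum\gamma+\lambda\sum\alpha_i(1+\alpha_i)+\sum\beta_j(1-\beta_j).
$$

For each hole let $d_j=\min(\beta_j,1-\beta_j)$. Let $d_*$ be the largest of these, or 0 if there are no holes. Let $s$ be the sum of the remaining $d_j$ and of $\sum\gamma+\lambda\sum\alpha_i$.

The distance $d$ from $k$ to $\mathbb Z$ satisfies $d\le d_*+s$, while $\varepsilon\ge(d_*+s)(1-d_*)$. By concavity,

$$
y(1-y)=d(1-d)\le d_*(1-d_*)+(1-2d_*)s .
$$

These inequalities give

$$
\delta\ge s\,d_*\ge0,\qquad\delta\ge d\,(d-d_*). \tag{3.7}
$$

This proves the first assertion.

Choose $\eta>\max I$. For $y\in I$ and small $\delta$, (3.7) shows that $d_*$ is bounded below and $s=O(\delta)$. All holes satisfy $\beta_j<\max(\eta,1-\eta)$, so all but the distinguished one have $\beta_j=d_j$. The configuration is thus one hole $\beta$ and a remainder of total size $s$. If that hole lay in $\omega^-$, we would have $y+O(\delta)=1-\beta>\eta$, which is impossible. So it lies in $\omega^+$, the sector is $m$, and $\beta=y+O(\delta)$.

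Separate off this hole by (3.2), and write the remainder $(\tilde\omega,\omega^-)$ as $s\hat\omega$ with $\hat\omega$ of total size 1. Under $\nu_{a_{m+1}}\otimes\nu_{b_m}$, the variable $s$ has measure $s^{\vartheta-1}ds/\Gamma(\vartheta)$, and $\hat\omega$ has an independent probability law. The fraction $B=|\tilde\omega|/s$ has the beta law with parameters $h(a_{m+1})$ and $h(b_m)$, which is a point mass if one of them vanishes. For fixed $\hat\omega$ the weight is

$$
\frac{C_m\Gamma(1/\lambda)}{\Gamma(a_m/\lambda)^2}\,\beta^{(2a_{m+1}+1)/\lambda-1}(1-\beta)^{(2b_m+1)/\lambda-1}\,e^{\Psi}\,\frac{s^{\vartheta-1}}{\Gamma(\vartheta)}\,d\beta\,ds .
$$

Here $\Psi$ collects the terms of (1.8) and (3.2) that involve the remainder. We have $\int\varphi\,d\tau_{s\omega}=s\int\varphi(su)\,d\tau_\omega$, and for $|\omega|\le1$ the support of $\tau_\omega$ lies in $[-1,1/\lambda]$. So $\Psi$ vanishes at $s=0$. It is also holomorphic and bounded for $(\beta,s)$ in a complex neighbourhood of $I\times\{0\}$, uniformly in $\hat\omega$.

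From (1.7),

$$
y=\beta+s(2B-1),\qquad\delta=2s\,[\,yB+(1-y)(1-B)\,]+s^2\zeta(\hat\omega),
$$

with $\zeta$ bounded. The square bracket is bounded below for $y\in I$. Hence $(\beta,s)\mapsto(y,\delta)$ has an analytic inverse near $s=0$, uniformly in $\hat\omega$. Changing variables and averaging over $\hat\omega$ gives the density $\delta^{\vartheta-1}\Phi$ with $\Phi$ analytic. The value (3.6) follows from Euler's integral

$$
\mathbb E\,[\,yB+(1-y)(1-B)\,]^{-\vartheta}=y^{-h(a_{m+1})}(1-y)^{-h(b_m)}.\qquad\square
$$

*Remark.* For $m=0$ we get $\vartheta=(\lambda-1)^2/(2\lambda)$ for fermions, the edge studied in [10], and $\vartheta=\lambda/2-1+1/\lambda$ for bosons. Power laws of this kind are predicted by nonlinear Luttinger liquid theory [19,20]. Theorem 3 derives them from (1.1), and shows that the corrections form a convergent series in integer powers of $\delta$.

### 3.4 Large imaginary time

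Put $X=2\pi\rho x$ and $T=i\lambda(2\pi\rho)^2t$.

**Theorem 4.** *For every $l>0$ there is an $m_0$ such that, as $T\to+\infty$ with $X/T$ bounded,*

$$
g=\sum_{|m|\le m_0}\frac{C_m\,e^{i(m-\sigma/2)X}\,\big(1+O(1/T)\big)}{(T-iX)^{h(a_m)}\,(T+iX)^{h(b_m)}}+O(T^{-l}). \tag{3.8}
$$

*Proof.* Take $\eta=1/2$, and put $s=|\omega^+|+|\omega^-|$ and $h_m=h(a_m)+h(b_m)$. Then $\varepsilon\ge s/2$, so the region $s>T^{-1/2}$ contributes at most $e^{-\sqrt T/2}$.

For $s\le1/4$ the constraints in (1.9) are void, $\varepsilon=s+O(s^2)$, and $|\log W_m|\le A(1+|m|)s$ with $A$ independent of $m$. In sector $m$ the set $\{s\le1/4\}$ has mass at most 1. By scaling, the set $\{s\le T^{-1/2}\}$ then has mass at most $e^{A(1+|m|)}(4T^{-1/2})^{h_m}$. As $h_m$ grows quadratically, these bounds sum to $O(T^{-l})$ over $|m|>m_0$ if $m_0$ is large.

In each remaining sector replace $W_me^{-T\varepsilon}$ by $e^{-Ts}$. The integrand changes by $O((s+Ts^2)e^{-Ts/2})$, whose integral is $O(T^{-h_m-1})$. Extending the integral to $\Omega^2$ costs less than any power of $T$, and leaves two gamma integrals. These give (3.8). $\square$

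*Remark.* This is Haldane's harmonic fluid expansion [21], with its amplitudes. For bosons, (1.6) gives $C_1/C_0=\Gamma(\frac12+\frac1\lambda)^2/\pi$, which agrees with the replica value in [9, eq. (24)].

## Appendix A

Here we prove that the $\mathcal M_N$ are tight. The constants $A$ and $A_R$ are independent of $N$ and may change from line to line.

Let $\mathbb E[\,\cdot\,]=\langle\,\cdot\,|f|^2\rangle/\langle|f|^2\rangle$, with corresponding probability $\mathbb P$. This is the circular ensemble of $n=N+1$ points, one of them fixed at $\theta=0$. We first show that

$$
S=N^{-2}\sum_{j=1}^N\sin^{-2}(\theta_j/2)
$$

is tight under $\mathbb P$.

Let $\xi_1,\dots,\xi_n$ be the successive gaps, scaled so that $\sum\xi_i=n$. Their law is invariant under cyclic shifts. Hadamard's inequality bounds the Vandermonde determinant by $n^{n/2}$. So the density of the gaps, relative to the uniform law on the simplex, is at most $\Gamma_1^n\,n^{n\lambda}/\Gamma_n\le A^n$.

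Put $Y_i=\max(0,-\log\xi_i)$, so that $e^{Y_i/2}\le\xi_i^{-1/2}e^{\xi_i/2}$. Dirichlet's integral gives

$$
\mathbb E\,e^{\sum Y_i/2}\le A^n\Big(\frac{e\pi}n\Big)^{n/2}\frac{\Gamma(n)}{\Gamma(n/2)}\le A^n .
$$

By Jensen's inequality and cyclic invariance, $\mathbb EY_1\le A$.

Apply the maximal ergodic inequality to the cyclic shift and to its inverse. With probability at least $1-A/y$, the average of the first $j$ of the $Y_i$ is at most $y$, for all $j$ and in both directions. By the inequality of arithmetic and geometric means, the $j$th point in either direction is then at an angle of at least $2\pi je^{-y}/n$ from the origin. Hence $S\le Ae^{2y}$, and

$$
\sup_N\mathbb P(S>R)\to0\qquad(R\to\infty). \tag{A1}
$$

Next we cut $f$ off. Let $\chi=\chi_0(S/R)$, where $\chi_0$ is smooth with values in $[0,1]$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Then $F=\chi f$ is smooth and symmetric on the torus. With $\partial_j=\partial/\partial\theta_j$,

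$$
\partial_jf=\tfrac12\big(\lambda\cot(\theta_j/2)+i\sigma\big)f,\qquad\sum_j|\partial_jS|\le NS^{3/2}.
$$

It follows that $\sum_j|\partial_j\chi|\le A_RN$ and

$$
\langle|\nabla F|^2\rangle\le A_RN^2\langle|f|^2\rangle. \tag{A2}
$$

Let $D=\sum\partial_j$ and $\Lambda=\sum\cot(\theta_j/2)$. Then $D\psi_0^2=0$, $D|f|^2=\lambda\Lambda|f|^2$ and $D\Lambda=-N^2S/2$. The identity $\langle D(\chi^2\Lambda|f|^2)\rangle=0$ therefore gives

$$
\lambda\,\mathbb E\chi^2\Lambda^2=\tfrac12N^2\,\mathbb E\chi^2S-2\,\mathbb E[\chi\Lambda\,D\chi]\le RN^2+A_RN\big(\mathbb E\chi^2\Lambda^2\big)^{1/2}.
$$

So $\mathbb E\chi^2\Lambda^2\le A_RN^2$, and

$$
\langle|DF|^2\rangle\le A_RN^2\langle|f|^2\rangle. \tag{A3}
$$

Let $e_\kappa=\sum\kappa_j^2+\lambda\sum_{i<j}(\kappa_i-\kappa_j)$. The Jack polynomials satisfy

$$
-\psi_0^{-2}\,\nabla\cdot(\psi_0^2\nabla P_\kappa)=e_\kappa P_\kappa,\qquad DP_\kappa=i|\kappa|P_\kappa .
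$$

The weight $\psi_0^2$ is absolutely continuous in each variable, so integration by parts gives $\langle\nabla F\cdot\nabla\bar P_\kappa\rangle=e_\kappa\langle F\bar P_\kappa\rangle$. In the same way the $\nabla P_\kappa$ are mutually orthogonal. Bessel's inequality, with (A2) and (A3), yields

$$
\sum_\kappa\big(e_\kappa+|\kappa|^2\big)\frac{|\langle F\bar P_\kappa\rangle|^2}{\langle|P_\kappa|^2\rangle}\le A_RN^2\langle|f|^2\rangle .
$$

Now write $f=F+(1-\chi)f$ and use the triangle inequality. For any $y>0$,

$$
M_N\big\{e_\kappa+|\kappa|^2>yN^2\big\}^{1/2}\le(A_R/y)^{1/2}+\mathbb P(S>R)^{1/2}.
$$

Choose $R$ large by (A1), and then $y$ large. This shows that $e_\kappa/N^2$ and $|\kappa|/N$ are tight under $M_N$.

Finally, (2.6) gives

$$
e_\kappa\ge\lambda(1-\eta)N|\mu^+|,\qquad e_\kappa\ge\lambda\eta N|\mu^-|,\qquad|\kappa|=Nm+|\mu^+|-|\mu^-| .
$$

Hence $|\mu^\pm|/N$ and $m$ are tight, as required.

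## Appendix B

Here we prove Lemma 3. Let $\mu$ have first row $n$, and let $\tilde\mu$ consist of its other rows. Then $[-a]_\mu=(-a)_n[-a-\lambda]_{\tilde\mu}$. The first row contributes

$$
\prod_{j=1}^n(n-j+\lambda\tilde\mu'_j+1)(n-j+\lambda\tilde\mu'_j+\lambda)
$$

to $\Pi_\mu\Pi'_\mu$. Telescoping each factor down the $j$th column gives

$$
Z_a(\mu)=\frac{(-a)_n^2}{n!\,(\lambda)_n}\,Z_{a+\lambda}(\tilde\mu)\prod_{\square\in\tilde\mu}\Big(1+\frac\lambda{n-c_\square}\Big)^{-1}\Big(1+\frac\lambda{n-c_\square+\lambda-1}\Big)^{-1}. \tag{B1}
$$

Put $\alpha=n/(\lambda N)$. Uniformly for $\alpha$ in compact subsets of $(0,\infty)$,

$$
N^{h(a+\lambda)-h(a)}\frac{(-a)_n^2}{n!\,(\lambda)_n}=\frac1{\lambda N}\left(\frac{\Gamma(\lambda)\lambda^{-2a-\lambda}}{\Gamma(-a)^2}\,\alpha^{-2a-\lambda-1}+o(1)\right).
$$

The product in (B1) lies in $(0,1]$, because $n-c_\square\ge1$. If $\omega_N(\tilde\mu)\to\tilde\omega$ and $\alpha$ tends to a limit exceeding $\tilde\alpha_1$, Lemma 2(ii) shows that this product tends to the exponential in (3.1). If the limit is less than $\tilde\alpha_1$, the constraint $n\ge\tilde\mu_1$ eventually fails. The set $\alpha=\tilde\alpha_1$ is null for $d\alpha\,\nu_{a+\lambda}(d\tilde\omega)$.

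Integrate against $\nu_a^N$ a continuous function with compact support in $\{\alpha_1>0\}$. Lemma 2(i) and (P) then give (3.1).

If instead $\mu$ has first column $n$ and $\tilde\mu$ consists of its other columns, telescoping along the rows gives

$$
Z_a(\mu)=\frac{(a/\lambda)_n^2}{n!\,(1/\lambda)_n}\,Z_{a-1}(\tilde\mu)\prod_{\square\in\tilde\mu}\Big(1+\frac1{\lambda n+c_\square}\Big)^{-1}\Big(1+\frac1{\lambda n+c_\square+1-\lambda}\Big)^{-1}. \tag{B2}
$$

Here $\lambda n+c_\square\ge\lambda$, so this product also lies in $(0,1]$. The same argument, with $\beta=n/N$ and $h(a)-h(a-1)=(2a-1)/\lambda$, gives (3.2). $\square$
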